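\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\di}{\mathsf{a}}
\newcommand{\ro}{\mathsf{r}}
\newcommand{\sh}{\mathsf{n}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\hol}{\mathsf{h}}
\newcommand{\sect}{\mathsf{Sec}}
\newcommand{\intd}{\,\mathrm{d}}

\title{A short proof that saddle connection lengths are uniformly distributed
almost everywhere in each $\SL(2,\R)$ orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robertson proved that in each $\SL(2,\R)$ orbit of flat surfaces, almost every
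surface has saddle connection lengths that are uniformly distributed modulo one.
We give a short proof, based on a single oscillatory integral along a horocycle.
\end{abstract}

\section{Introduction}

A \textbf{flat surface} is a non-zero holomorphic one-form $\omega$ on a closed
Riemann surface, here always of genus at least two. The form determines a
Euclidean metric with cone points at its zeros. A \textbf{saddle connection} is
an oriented straight segment $v$ that runs from a zero to a zero and meets none
on the way. Its holonomy $\hol(v)=\int_v\omega\in\mathbb{C}=\R^2$ records its
length and direction. A matrix $\g\in\SL(2,\R)$ deforms $\omega$ linearly into a
flat surface $\g\omega$ with the same saddle connections, the holonomy of $v$
becoming $\g\hol(v)$.

Chaika and Robertson~\cite{CR} showed that saddle connection lengths are
uniformly distributed modulo one for almost every surface, with respect to any
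ergodic $\SL(2,\R)$ invariant probability measure on a stratum.
Robertson~\cite[Theorem~1.1]{Rob}, in a paper with an appendix by Dozier, then
obtained the following theorem about individual orbits. Our purpose is to give
it a simpler proof.

\begin{theorem}[Robertson]
\label{thm:main}
Let $\omega_0$ be any flat surface of genus at least two. For Haar almost every
$\g\in\SL(2,\R)$, the saddle connection lengths of $\g\omega_0$, taken with
multiplicity and in non-decreasing order, are uniformly distributed modulo one.
\end{theorem}

As in \cite{CR,Rob}, and in the tradition of Koksma's metric theorem~\cite{Kok},
we expand the mean square of a Weyl sum as a sum over pairs. From \cite{Rob} we
also take the idea of discarding short vectors and nearly parallel pairs. The
proof is simpler for three reasons.

First, the set of the $N$ shortest saddle connections changes with $\g$. The
longest part of \cite{Rob}, the annular estimate of Section~3 and Appendix~B,
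shows that it usually changes slowly. We stop the Weyl sum at a prescribed
\emph{saddle connection} instead of a prescribed \emph{index}. Along a
horocycle, whether a given term is present is then decided by one quadratic
inequality, and no annular estimate is needed.

Second, we integrate each pair along its own horocycles, namely those on which
one member of the pair has constant length. The length of the other is an
explicit convex function, so van der Corput's lemma applies directly. This
replaces the passage to shrinking balls in $\SL(2,\R)$ and the linearization
used in \cite{CR,Rob}.

Third, the following crude count is enough. It takes the place of Dozier's bound
\cite[Theorem~1.2]{Rob}, which is linear in $|I|$ and is obtained by tracking
constants through \cite{Doz}. Notation is collected below.

\begin{theorem}
\label{thm:sector}
For each flat surface $\omega_0$ there is $C>0$ such that
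\[
|\Lambda(\omega_0;R)\cap\sect(I)|\le C\,|I|^{1/3}R^2
\]
for all $R\ge1$ and all arcs $I$ of the unit circle of length $|I|\ge R^{-2}$.
\end{theorem}

Appendix~\ref{app:sector} deduces Theorem~\ref{thm:sector} by H\"older's
inequality from two standard estimates of Eskin and Masur~\cite{EM}, which are
also the starting point of \cite{Doz}. These estimates and Masur's quadratic
bounds~\eqref{eqn:masur} are the only results about flat surfaces that we quote.

We write $\Lambda(\omega)$ for the set of saddle connections of $\omega$ and
$\Lambda(\omega;R)$ for those no longer than $R$. The least length of a saddle
connection is $\ell(\omega)$, and $\sect(I)$ is the set of vectors with
direction in $I$. In formulas a saddle connection stands for its holonomy, so
that $\|\g v\|$ means $\|\g\hol(v)\|$, but distinct saddle connections are
always counted separately. Finally, $\chi_p(x)=e^{2\pi ipx}$ and
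\[
\ro^\theta=\begin{bmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{bmatrix},
\qquad
\di^t=\begin{bmatrix}e^t&0\\0&e^{-t}\end{bmatrix},
\qquad
\sh^s=\begin{bmatrix}1&s\\0&1\end{bmatrix}.
\]
Haar measure $\mu$ on $\SL(2,\R)$ is invariant on both sides, and in the Iwasawa
coordinates $\ro^\theta\di^t\sh^s$ it is $e^{2t}\intd\theta\intd t\intd s$.

\section{Starting the proof of Theorem~\ref{thm:main}}
\label{sec:start}

This section reduces Theorem~\ref{thm:main} to a mean square bound,
Theorem~\ref{thm:moment}. Fix $\omega_0$, of any area, and abbreviate
$\Lambda=\Lambda(\omega_0)$ and $\Lambda(R)=\Lambda(\omega_0;R)$. By
Masur~\cite{Mas88,Mas90} there are $c_1,c_2>0$ such that
\begin{equation}
\label{eqn:masur}
c_1R^2\le|\Lambda(R)|\le c_2R^2,
\end{equation}
the lower bound holding for all large $R$ and the upper bound for all $R>0$.

Fix integers $p\ge1$ and $T\ge2$. Constants implied by $\ll$ and $O$ depend only
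on $\omega_0$ and $T$. Let $\|\g\|^2$ be the sum of the squares of the entries
of $\g$, and put $\D=\{\g\in\SL(2,\R):\|\g\|\le T\}$. Since
$\|\g^{-1}\|=\|\g\|$, we have
\begin{equation}
\label{eqn:distortion}
T^{-1}\|v\|\le\|\g v\|\le T\|v\|\qquad(\g\in\D,\ v\in\R^2).
\end{equation}

Let $\preceq_\g$ be the total order on $\Lambda$ by increasing $\|\g v\|$, with
ties broken by an enumeration of $\Lambda$ chosen independently of $\g$. Thus,
for fixed $u$ and $v$, the set of $\g$ with $v\preceq_\g u$ is one of
\begin{equation}
\label{eqn:order}
\{\g:\|\g v\|^2\le\|\g u\|^2\},\qquad\{\g:\|\g v\|^2<\|\g u\|^2\}.
\end{equation}
For $u\in\Lambda$, define the Weyl sum stopped at $u$ by
\[
F_u(\g)=\sum_{v\preceq_\g u}\chi_p(\|\g v\|).
\]
When $\g\in\D$, every $v$ in this sum lies in the finite set $\Lambda(T^2\|u\|)$
by \eqref{eqn:distortion}. In particular $F_u$ is a bounded Borel function
on~$\D$.

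\begin{theorem}
\label{thm:moment}
For all $u\in\Lambda$ we have
$\displaystyle\int_\D|F_u|^2\intd\mu\ll\|u\|^{4-1/30}$.
\end{theorem}

The deduction of Theorem~\ref{thm:main} is the argument of Davenport, Erd\H{o}s
and LeVeque~\cite{DEL}, except that we index their series by $\Lambda$ before
integrating it.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:moment}]
Let $S_N(\g)$ be the sum of $\chi_p$ over the first $N$ saddle connection
lengths of $\g\omega_0$. Let $N_u(\g)$ be the position of $u$ in the order
$\preceq_\g$. Then $u\mapsto N_u(\g)$ is a bijection from $\Lambda$ to the
positive integers, and $F_u(\g)=S_{N_u(\g)}(\g)$. If $\g\in\D$ then, by
\eqref{eqn:distortion}, every $v$ with $\|v\|<T^{-2}\|u\|$ precedes $u$. So
\eqref{eqn:masur}, together with $N_u(\g)\ge1$ for short $u$, gives
$N_u(\g)\gg\|u\|^2$. Hence
\[
\int_\D\sum_{N\ge1}\frac{|S_N|^2}{N^3}\intd\mu
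=\int_\D\sum_{u\in\Lambda}\frac{|F_u|^2}{N_u^3}\intd\mu
\ll\sum_{u\in\Lambda}\frac{1}{\|u\|^{6}}\int_\D|F_u|^2\intd\mu
\ll\sum_{u\in\Lambda}\frac{1}{\|u\|^{2+1/30}}.
\]
The last series converges, by the upper bound in \eqref{eqn:masur} applied to
dyadic annuli. Therefore $\sum_N|S_N(\g)|^2/N^3<\infty$ for almost every
$\g\in\D$.

Fix such a $\g$ and $0<\epsilon<1$. If $|S_N(\g)|\ge2\epsilon N$, then
$|S_M(\g)|\ge\epsilon N$ for every integer $M\in[N,N+\epsilon N]$, and so
\[
\sum_{M\ge N}\frac{|S_M(\g)|^2}{M^3}
\ge\epsilon N\cdot\frac{(\epsilon N)^2}{(2N)^3}=\frac{\epsilon^3}{8}.
\]
This is impossible for large $N$, so $S_N(\g)/N\to0$. Taking the union of the
exceptional null sets over all $p$ and $T$, we conclude by Weyl's criterion.
\end{proof}

It remains to prove Theorem~\ref{thm:moment}. Section~\ref{sec:pairs} bounds the
contribution of one pair of saddle connections to the integral, and
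Section~\ref{sec:proof} adds up the contributions.

\section{Pair estimate}
\label{sec:pairs}

Fix $u\in\Lambda$ and put $R=T^2\|u\|$. Expanding the square gives
\begin{equation}
\label{eqn:expand}
\int_\D|F_u|^2\intd\mu=\sum_{v,w\in\Lambda(R)}K(v,w),
\qquad
K(v,w)=\int_{E(v,w)}\chi_p\big(\|\g v\|-\|\g w\|\big)\intd\mu(\g),
\end{equation}
where $E(v,w)=\{\g\in\D: v\preceq_\g u\text{ and }w\preceq_\g u\}$. Trivially
$|K(v,w)|\le\mu(\D)\ll1$. We can do better when $v$ is far from the line spanned
by~$w$.

\begin{proposition}
\label{prop:pair}
If $v$ is at distance $d>0$ from the line $\R w$, then
$|K(v,w)|\ll R^{3/2}/d^2$.
\end{proposition}

We use van der Corput's second derivative test \cite[Lemma~4.4]{Tit}, whose
proof we recall.

\begin{lemma}
\label{lem:vdc}
If $\varphi$ is smooth and real with $\varphi''\ge\lambda>0$ on a bounded
interval $J$, then $\big|\int_Je^{i\varphi(s)}\intd s\big|\le8/\sqrt\lambda$.
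\end{lemma}
\begin{proof}
The points of $J$ where $|\varphi'|\le\sqrt\lambda$ form an interval of length
at most $2/\sqrt\lambda$. At most two intervals remain. On each of them
$1/\varphi'$ is monotone, of constant sign, and at most $1/\sqrt\lambda$ in
size, so integrating $(e^{i\varphi})'/(i\varphi')$ by parts bounds its
contribution by $3/\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Choose a rotation $\rho$ with $\rho w=(\|w\|,0)$, and write $\rho v=(x,y)$, so
that $|y|=d$. By right invariance, $\mu$ is still
$e^{2t}\intd\theta\intd t\intd s$ in the coordinates
$\g=\ro^\theta\di^t\sh^s\rho$. Fix $\theta$ and $t$, and let $E$ be the set of
$s\in\R$ for which $\g\in E(v,w)$. Since $\|\g\|^2=e^{2t}(1+s^2)+e^{-2t}$, the
set $E$ is bounded, and it is empty unless $|t|\le\log T$.

The entries of $\g$ are affine functions of $s$. By \eqref{eqn:order}, each of
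the three conditions
\[
\g\in\D,\qquad v\preceq_\g u,\qquad w\preceq_\g u
\]
is therefore a strict or weak polynomial inequality in $s$ of degree at most
two. Each defines a union of at most two disjoint intervals, so $E$ is a union
of at most eight disjoint intervals, some of which may be points.

The length $\|\g w\|=e^t\|w\|$ does not depend on $s$, while $f(s)=\|\g v\|$
satisfies
\[
f(s)=\sqrt{e^{2t}(x+sy)^2+e^{-2t}y^2},
\qquad
f''(s)=\frac{y^4}{f(s)^3}.
\]
On $E$ we have $f(s)\le\|\g u\|\le R$, and hence $f''(s)\ge d^4/R^3$. Applying
Lemma~\ref{lem:vdc} to $\varphi=2\pi p\,(f-e^t\|w\|)$ on each interval of $E$
gives
\[
\left|\int_E\chi_p\big(\|\g v\|-\|\g w\|\big)\intd s\right|
\le\frac{64R^{3/2}}{d^2}.
\]
Now integrate against $e^{2t}\intd\theta\intd t$ over $0\le\theta<2\pi$ and
$|t|\le\log T$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

By Section~\ref{sec:start}, the following argument completes the proof of
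Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
We may assume that $R=T^2\|u\|\ge1$, as this excludes only finitely many~$u$.
Fix $w\in\Lambda(R)$ and sort the $v\in\Lambda(R)$ into three classes.
\begin{itemize}
\item Those with $\|v\|\le R^{9/10}$. There are $O(R^{9/5})$ of them by
\eqref{eqn:masur}.
\item Those making an angle of at most $R^{-1/10}$ with the line $\R w$. They
lie in two sectors of angle $2R^{-1/10}$, so there are $O(R^{2-1/30})$ of them
by Theorem~\ref{thm:sector}.
\item The rest, of which there are $O(R^2)$. Each is at distance at least
$R^{9/10}\sin(R^{-1/10})\gg R^{4/5}$ from $\R w$, so
Proposition~\ref{prop:pair} gives $|K(v,w)|\ll R^{3/2-8/5}=R^{-1/10}$.
\end{itemize}
Using $|K(v,w)|\ll1$ for the first two classes, we obtain
\[
\sum_{v\in\Lambda(R)}|K(v,w)|\ll R^{9/5}+R^{2-1/30}+R^{2-1/10}\ll R^{2-1/30}.
\]
There are $O(R^2)$ choices of $w$, so \eqref{eqn:expand} yields
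$\int_\D|F_u|^2\intd\mu\ll R^{4-1/30}\ll\|u\|^{4-1/30}$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:sector} on sectors}
\label{app:sector}

We use the two estimates from which Eskin and Masur derive the upper bound in
\eqref{eqn:masur}. They are \cite[Theorems~5.1 and~5.2]{EM}; see also
\cite[Lemma~2.2]{Doz} and \cite[Theorems~2.2 and~2.3]{NRW} for these
formulations.

\begin{theorem}[Eskin--Masur]
\label{thm:EM}
Let $\mathcal{H}$ be a stratum of unit-area flat surfaces, that is, the set of
all such surfaces with zeros of prescribed orders.
\begin{enumerate}
\item[(a)] For all $L>0$ and $\alpha>1$ there is $C>0$ with
$|\Lambda(\omega;L)|\le C\ell(\omega)^{-\alpha}$ for all $\omega\in\mathcal{H}$.
\item[(b)] For all $\omega\in\mathcal{H}$ and $1<\beta<2$ we have
$\displaystyle\sup_{t\ge0}\int_0^{2\pi}\ell(\di^t\ro^\theta\omega)^{-\beta}\intd\theta<\infty$.
\end{enumerate}
\end{theorem}

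The passage from a count to a circle average in the proof below is that of
\cite[Proposition~3.5]{EM} and \cite[Lemma~2.1]{Doz}. Combining
Theorem~\ref{thm:EM} with H\"older's inequality is a familiar way to control
the thin part of a stratum, as in \cite[Section~4.2]{Bon}. Here we apply it to
a short arc.

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Put $t=\log R$ and $m(\theta)=|\Lambda(\di^t\ro^\theta\omega_0;2)|$. Write
$\omega_0=c\,\omega_1$ with $c>0$ and $\omega_1$ of unit area. Part~(a) with
$L=2/c$ and $\alpha=6/5$ gives
$m(\theta)\ll\ell(\di^t\ro^\theta\omega_1)^{-6/5}$. Part~(b) with $\beta=9/5$
then gives $\int_0^{2\pi}m(\theta)^{3/2}\intd\theta\ll1$, uniformly in $R\ge1$.

For $v\in\Lambda(\omega_0;R)\cap\sect(I)$, let $J_v$ be the arc of those
$\theta$ for which the direction of $\ro^\theta v$ is within $R^{-2}$ of the
upward vertical. For $\theta\in J_v$ the coordinates of $\ro^\theta v$ are at
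most $R^{-1}$ and $R$ in size, so both coordinates of $\di^t\ro^\theta v$ are at
most $1$ in size, and $v$ is counted by $m(\theta)$. Each $J_v$ has length
$2R^{-2}$, and all of them lie in one arc $J$ with
$|J|\le|I|+2R^{-2}\le3|I|$. By H\"older's inequality,
\[
\frac{2}{R^2}\,|\Lambda(\omega_0;R)\cap\sect(I)|
\le\int_Jm(\theta)\intd\theta
\le|J|^{1/3}\left(\int_0^{2\pi}m(\theta)^{3/2}\intd\theta\right)^{2/3}
\ll|I|^{1/3}.\qedhere
\]
\end{proof}

\end{document}
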